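\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cones}{\mathscr{T}}
\newcommand{\gauges}{\mathcal{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Busemann points of the Hilbert geometry]
{A short proof of Walsh's description of the Busemann points
of the Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh described the Busemann points of a finite-dimensional Hilbert geometry
in terms of iterated tangent cones. We give a short, self-contained proof of
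this theorem. It takes place in the cone over the domain, uses no duality,
and rests on one compactness argument for each inclusion.
We also reprove his two companion results: convergence to a horofunction
implies Euclidean convergence, and all horofunctions are Busemann points
exactly when the extreme sets of the polar body form a closed family.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a proper metric space with basepoint $b$, and for $x\in X$ put
\[
\phi_x(y):=d(y,x)-d(b,x).
\]
Following Gromov~\cite{gromov}, a \emph{horofunction} is a locally uniform
limit of functions $\phi_x$ that is not itself one of them. These functions are
$1$-Lipschitz, so pointwise convergence is enough. A sequence $(x_n)$
\emph{converges} to the horofunction $h$ if $\phi_{x_n}\to h$. Properness then
forces $d(b,x_n)\to\infty$.

Rieffel~\cite{rieffel} singled out the horofunctions that can be reached with
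almost no detour. Let $I\subset[0,\infty)$ be unbounded, with $0\in I$.
A map $\gamma:I\to X$ is an \emph{almost-geodesic} if
\begin{equation}\label{eq:almost}
d(\gamma(t),\gamma(s))+d(\gamma(s),\gamma(0))-t\longrightarrow0
\qquad\text{as $s,t\to\infty$ in $I$ with $t\ge s$.}
\end{equation}
A horofunction to which some almost-geodesic converges is a
\emph{Busemann point}.

Our subject is the Hilbert geometry of a bounded open convex set
$D\subset\R^N$, $N\ge1$. Karlsson, Metz, and Noskov~\cite{kmn} found its
horofunctions when $D$ is a simplex. Walsh~\cite{walsh08} found its Busemann
points for every $D$, building on his work on normed spaces~\cite{walsh07}.
His description was used to study isometries in~\cite{lw}, and is surveyed
in~\cite{walsh14}. The purpose of this paper is to give simpler proofs of the
three main theorems of~\cite{walsh08}.

The results are best expressed using cones. Write $V:=\R^{N+1}$.
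An \emph{open cone} is a non-empty open convex set $T\subset V\setminus\{0\}$
that is stable under positive scalars. For $y\in V$ and $x\in T$, let
\[
M_T(y/x):=\inf\{\lambda>0\mid \lambda x-y\in\cl T\}.
\]
Throughout, $C$ is an open cone containing no lines and $b\in C$. We abbreviate
$M_C$ to $M$, and write $y\le x$ for $x-y\in\cl C$. Hilbert's metric is
\[
d(x,y):=\log M(x/y)+\log M(y/x).
\]
It is a proper metric on the set of rays of $C$. When $C$ is the cone over
$D\times\{1\}$, it is the usual cross-ratio metric of $D$;
see~\cite{nussbaum}. Its two summands are the \emph{Funk} and
\emph{reverse-Funk} distances from $x$ to $y$.

The \emph{open tangent cone} of an open cone $T$ at $w\in\partial T$ is
\[
\tau(T,w):=\{\lambda(y-w)\mid \lambda>0,\ y\in T\}.
\]
Let $\cones(T)$ consist of $T$ and all the cones obtained from it by taking open
tangent cones finitely many times. For $z\in\cl C\setminus\{0\}$, an open cone
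$T\supset C$, and $p\in T$, define functions on $C$ by
\[
r_{C,z}(y):=\log\frac{M(z/y)}{M(z/b)}
\qquad\text{and}\qquad
f_{T,p}(y):=\log\frac{M_T(y/p)}{M_T(b/p)}.
\]
The following are Theorems~1.1, 1.2, and~1.3 of~\cite{walsh08}. The first is the
main one.

\begin{theorem}\label{thm:busemann}
A function on $C$ is a Busemann point of the Hilbert geometry if and only if it
equals $r_{C,z}+f_{T,p}$ for some $z\in\partial C\setminus\{0\}$,
$T\in\cones(\tau(C,z))$, and $p\in T$.
\end{theorem}

By a \emph{face} of a convex set $A$ we mean a non-empty extreme set, that is, a
non-empty convex subset containing every segment of $A$ whose relative interior
it meets.

\begin{theorem}\label{thm:closed}
Suppose that $0\in D$. The Hilbert geometry on $D$ has no horofunctions other
than Busemann points if and only if every Painlev\'e--Kuratowski limit of faces
of the polar $D^\circ$ is a face of $D^\circ$.
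\end{theorem}

\begin{theorem}\label{thm:euclid}
Every sequence in $D$ that converges to a horofunction of the Hilbert geometry
has a Euclidean limit, and this limit lies in $\partial D$.
\end{theorem}

For geodesics, the last statement is due to Foertsch and Karlsson~\cite{fk}.

The original proof of Theorem~\ref{thm:busemann} represents Funk horofunctions
by min-plus measures and characterises Busemann points as extremal Lipschitz
functions, using the theory of~\cite{agw,walsh09}. The closest later work, and
the most direct route known to us, is Walsh's extension to order unit
spaces~\cite{walsh18}; see also~\cite{lrw}. It uses almost monotone nets, a
version of Dini's theorem, and the theory of semicontinuous affine functions on
a cross section of the dual cone. A further duality argument is then needed to
recover the tangent cones. That approach covers infinite dimension, which ours
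does not.

We use none of these tools. A Busemann point supplies a sequence that is bounded
modulo the lines of a suitable tangent cone $T$, and $p$ is a limit point of
this sequence (Lemma~\ref{lem:limit}). Conversely, every compact subset of $T$
can be translated into $C$ along the lines of $T$, and this produces the required
sequence in one step (Lemma~\ref{lem:translate}). Theorem~\ref{thm:euclid},
which in~\cite{walsh08} depends on the representation theorem of~\cite{walsh09},
follows by evaluating a horofunction at the points $z+\epsilon b$
(Lemma~\ref{lem:unique}). Duality appears only in the proof of
Theorem~\ref{thm:closed}, where a linear programme replaces the reduction to
normed spaces.

Several ingredients are borrowed. From~\cite{walsh08} come the splitting into
Funk and reverse-Funk parts, the extension of the exponentiated Funk part to a
convex function on $V$, the idea of pushing a sequence towards $z$ to control
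its reverse-Funk part, and the dual description in Lemma~\ref{lem:faces}.
Lemma~\ref{lem:criterion} is the known criterion of vanishing detour cost; see
\cite{agw} and Section~2 of~\cite{walsh14} or~\cite{walsh18}. We prove
everything that we take from these papers.

\section{Limits in the reverse-Funk geometry}

We begin with the elementary properties of $M_T$. Recall that $T+\cl T\subset T$
for any open cone $T$, and that a function is \emph{sublinear} if it is
subadditive and positively homogeneous. A finite sublinear function on $V$ is
continuous.

\begin{lemma}\label{lem:M}
Let $T$ be an open cone, $x\in T$, $y\in V$, and $\lambda>0$.
\begin{enumerate}
\item[(i)] We have $M_T(y/x)<\lambda$ if and only if $\lambda x-y\in T$, and
$M_T(y/x)\le\lambda$ if and only if $\lambda x-y\in\cl T$. The function $M_T$ is
finite and continuous on $V\times T$.
\item[(ii)] The function $M_T(\cdot/x)$ is sublinear, vanishes on $-\cl T$, and
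equals $1$ at $x$.
\item[(iii)] If $j:V\to[0,\infty)$ is sublinear and vanishes on $-T$, then
\[
j(y)\le M_T(y/x)\,j(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Finiteness and the two equivalences hold because $T$ is open and
$T+\cl T\subset T$. The equivalences show that $\{M_T<\lambda\}$ is open and
$\{M_T\le\lambda\}$ is closed in $V\times T$, which gives continuity.
Part~(ii) follows from the definition and the fact that $0\notin T$. For~(iii),
if $\lambda x-y\in T$, then $j(y)\le j(\lambda x)+j(y-\lambda x)=\lambda j(x)$.
\end{proof}

Because $C$ contains no lines, $\{z\mid 0\le z\le b\}$ is compact, and
$M(x/b)>0$ for each $x\in\cl C\setminus\{0\}$. So
\[
\Sigma:=\{z\in\cl C\mid M(z/b)=1\}
\]
is compact, and meets the ray through $x$ in the single point
$\hat x:=x/M(x/b)$. For $z\in\Sigma$ we have $r_{C,z}=\log M(z/\cdot)$.
By part~(iii), applied to $M(\cdot/b)$,
\begin{equation}\label{eq:rev}
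M(x/b)\,M(z/x)\ge1\qquad\text{for all $x\in C$ and $z\in\Sigma$.}
\end{equation}

\begin{lemma}\label{lem:push}
Let $z\in\Sigma$, and let $(y_n)_{n\ge1}$ be any sequence in $C$. Put
$t_n:=n(1+|y_n|)$ and $x_n:=y_n+t_nz$. Then $\hat x_n\to z$ and
$M(x_n/b)M(z/x_n)\to1$.
\end{lemma}

\begin{proof}
Since $x_n/t_n\to z$, we have $M(x_n/b)/t_n\to1$ and $\hat x_n\to z$.
Also $t_nz\le x_n$, so $M(z/x_n)\le1/t_n$. Now use~\eqref{eq:rev}.
\end{proof}

\section{Limits in the Funk geometry}

Let $\gauges$ be the set of sublinear functions $j:V\to[0,\infty)$ that vanish
on $-C$ and satisfy $j(b)=1$. Lemma~\ref{lem:M}(iii) gives $j\le M(\cdot/b)$, so
these functions have a common Lipschitz constant. Hence $\gauges$ is compact for
locally uniform convergence, which on $\gauges$ is the same as pointwise
convergence. The same lemma gives
\begin{equation}\label{eq:funk}
M(b/x)\,j(x)\ge1\qquad\text{for all $x\in C$ and $j\in\gauges$.}
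\end{equation}
For an open cone $T\supset C$ and $p\in T$, the function
\[
j_{T,p}:=M_T(\cdot/p)/M_T(b/p)
\]
belongs to $\gauges$, and $f_{T,p}=\log j_{T,p}$ on $C$. We write $j_x$ for
$j_{C,x}$.

All we need to know about tangent cones is that, for $w\in\partial T$,
\begin{equation}\label{eq:tangent}
\tau(T,w)=\bigcup_{t>0}(T-tw)=T+\R w,
\end{equation}
and that the open sets $T-tw$ increase with $t$. This is immediate from the
definition and the inclusion $T+\cl T\subset T$.

The next two lemmas give the two inclusions in Theorem~\ref{thm:busemann}.

\begin{lemma}\label{lem:limit}
Let $j\in\gauges$ and $z\in\partial C$, with $j(z)=0$. Suppose there are points
$x_n\ge b$ such that $M(\cdot/x_n)\to j$ and $j(x_n)\to1$. Then $j=j_{T,p}$ for
some $T\in\cones(\tau(C,z))$ and $p\in T$.
\end{lemma}

\begin{proof}
Call an open cone $T$ \emph{admissible} if $j$ vanishes on $-T$. Suppose that
$T$ is admissible, $w\in\cl T$, and $j(w)=0$. Then $w\in\partial T$, since
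otherwise $1=j(b)\le M_T(b/w)j(w)=0$. Moreover, $\tau(T,w)$ is admissible, since
$j(tw-y)\le tj(w)+j(-y)=0$ for $y\in T$ and $t>0$. In particular, $\tau(C,z)$ is
admissible.

Among the admissible cones $T\in\cones(\tau(C,z))$, choose one for which the
subspace $L:=\cl T\cap(-\cl T)$ has the greatest dimension. Write $V=L\oplus W$,
and let $p_n$ be the component of $x_n$ in $W$. Both $T$ and $j$ are invariant
under translation by $L$, so
\[
p_n\in b+\cl T,\qquad j(p_n)=j(x_n)\to1,\qquad
M_T(\cdot/p_n)=M_T(\cdot/x_n).
\]

If $|p_n|\to\infty$ along a subsequence, then along it $p_n/|p_n|$ has a limit
point $w$. This is a unit vector in $W\cap\cl T$ with $j(w)=0$. So $\tau(T,w)$
is admissible and its closure contains $L\oplus\R w$, contrary to the choice of
$T$. Therefore $(p_n)$ is bounded, and has a limit point $p\in b+\cl T\subset T$.

For every $y\in V$, Lemma~\ref{lem:M}(iii) and the inclusion $C\subset T$ give
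\[
j(y)/j(x_n)\le M_T(y/p_n)\le M(y/x_n).
\]
Both outer terms tend to $j(y)$. Thus $j=M_T(\cdot/p)$, and this is $j_{T,p}$
because $j(b)=1$.
\end{proof}

\begin{lemma}\label{lem:translate}
Let $z\in\partial C$, $T\in\cones(\tau(C,z))$, $p\in T$, and $j:=j_{T,p}$.
There is a sequence $(y_n)_{n\ge1}$ in $C$ such that, for any numbers $t_n\ge0$,
the points $x_n:=y_n+t_nz$ satisfy $j(x_n)=1$ and $M(\cdot/x_n)\to j$.
\end{lemma}

\begin{proof}
The cone $T$ is obtained from $C$ by taking tangent cones at points
$z_1=z,z_2,\dots,z_k$ in turn. Let $L$ be the span of these points.
By~\eqref{eq:tangent}, $T=C+L$. Since the union in~\eqref{eq:tangent} is an
increasing union of open sets, any compact subset of a tangent cone can be moved
into the preceding cone by adding a multiple of the point of tangency. Doing this
$k$ times, we see that every compact subset of $T$ can be moved into $C$ by
adding an element of $L$.

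Rescale $p$ so that $j=M_T(\cdot/p)$, and consider the compact sets
\[
S_n:=\{y\in V\mid |y|\le n,\ j(y)\le1-1/n\}.
\]
By Lemma~\ref{lem:M}(i), $p-S_n\subset T$. So there is $y_n\in p+L$ with
$y_n-S_n\subset C$. As $0\in S_n$, we have $y_n\in C$. The points $x_n$ also
satisfy $x_n\in p+L$ and $x_n-S_n\subset C$.

The first of these properties gives $j=M_T(\cdot/x_n)\le M(\cdot/x_n)$ and
$j(x_n)=1$. If $\lambda>j(y)$, then $y/\lambda\in S_n$ for large $n$, and the
second property gives $M(y/x_n)<\lambda$. Hence $M(y/x_n)\to j(y)$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:closed}.
For an open cone $T$, let $T^*$ be the cone of $u\in V^*$ that are non-negative
on $T$. Then $\cl T$ consists of the vectors that are non-negative on $T^*$, and
$T$ consists of those that are positive on $T^*\setminus\{0\}$. Denote the
support function of a compact convex set $A\subset V^*$ by
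$\sigma_A:=\max_{u\in A}\pair{u}{\cdot}$. The description of $\cl T$ shows that
\begin{equation}\label{eq:support}
M_T(\cdot/p)=\sigma_Z,\qquad\text{where }Z=\{u\in T^*\mid\pair{u}{p}\le1\}.
\end{equation}
The set $K:=\{u\in C^*\mid\pair{u}{b}=1\}$ is compact and convex. The cones over
its faces are the faces of $C^*$ other than $\{0\}$.

We use the following textbook facts about a closed convex set in finite
dimension \cite[Sections 11 and~18]{rockafellar}. Its faces are closed, and their
relative interiors partition it. A face that meets the relative interior of a
convex subset contains that subset. A proper face lies in a supporting hyperplane
that does not contain the whole set.

We also use that finite sublinear functions are exactly the support functions of
non-empty compact convex sets. For a bounded sequence of such sets,
Painlev\'e--Kuratowski convergence is equivalent to Hausdorff convergence, and
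the sequence has a convergent subsequence. Hausdorff convergence is equivalent to
pointwise, and to locally uniform, convergence of the support functions
\cite[Sections 1.7 and~1.8]{schneider}. In particular,
\begin{equation}\label{eq:interior}
\text{if $A_n\to A$ and $v\in\inter A$, then $v\in A_n$ for all large $n$,}
\end{equation}
because $\sigma_A-\pair{v}{\cdot}$ has a positive minimum on the unit sphere.

\begin{lemma}\label{lem:faces}
Let $R$ be an open cone, and let $F\ne\{0\}$ be a face of $R^*$.
If $F\ne R^*$, then $F\subset\tau(R,w)^*\ne R^*$ for some
$w\in\partial R\setminus\{0\}$. In all cases, $F=T^*$ for some $T\in\cones(R)$.
\end{lemma}

\begin{proof}
If $F\ne R^*$, a supporting hyperplane gives $w\in\cl R$ that vanishes on $F$ but
not on all of $R^*$. Since $F\ne\{0\}$, we have $w\in\partial R$.
By~\eqref{eq:tangent}, $\tau(R,w)^*=R^*\cap w^\perp$, which proves the first
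statement. This cone has smaller dimension than $R^*$ and has $F$ as a face, so
the second statement follows by induction.
\end{proof}

Convex sets whose faces form a closed family were studied in~\cite{rs}, and are
closely related to the stable convex sets of Papadopoulou~\cite{papadopoulou}.
The slicing and dimension count in the next proof are in the spirit of that
theory. The exchange step is a standard one in linear programming.

\begin{lemma}\label{lem:closed}
Assume that every limit of faces of $K$ is a face of $K$. Let $(x_n)$ be a
sequence in $C$ with $M(\cdot/x_n)\to j\in\gauges$, and let $z\in\partial C$
satisfy $j(z)=0$. Then $j=j_{T,p}$ for some $T\in\cones(\tau(C,z))$ and $p\in T$.
\end{lemma}

\begin{proof}
By~\eqref{eq:support}, the sets $Z_n:=\{u\in C^*\mid\pair{u}{x_n}\le1\}$ converge
to a compact convex set $Z\subset C^*$ with $0\in Z$ and $\sigma_Z=j$. Let
$L:=\spn Z\ne\{0\}$, and let $\pi:V^*\to L$ be a linear projection. Then
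$\pi Z_n\to Z$. In this proof, $\inter$ means interior in $L$. Fix a non-zero
$e\in\inter Z$.

For large $n$ we have $e\in\pi Z_n$, by~\eqref{eq:interior}. Consider the problem
\[
\text{minimise }\pair{u}{x_n}\quad\text{subject to $u\in C^*$ and $\pi u=e$.}
\]
Its solutions form a non-empty compact convex subset of $Z_n$. Let $u_n$ be an
extreme point of this subset, and let $F_n$ be the face of $C^*$ having $u_n$ in
its relative interior. Every limit point of $(u_n)$ lies in $Z\subset L$ and
projects to $e$, so $u_n\to e$.

If $a\in\spn F_n$ and $\pi a=0$, then for small $\epsilon>0$ both points
$u_n\pm\epsilon a$ satisfy the constraints. They are therefore both solutions,
and so $a=0$. Thus $\pi$ is injective on $\spn F_n$. Hence
$\dim F_n\le\dim L$, and there is a linear functional $p_n$ on $L$ such that
$p_n(\pi u)=\pair{u}{x_n}$ for all $u\in F_n$.

Next, let $u\in F_n$ and $u'\in C^*$, with $\pi u'=\pi u$. For small
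$\epsilon>0$, the point $(u_n-\epsilon u)+\epsilon u'$ satisfies the constraints,
so $\pair{u'}{x_n}\ge\pair{u}{x_n}$. It follows that
\begin{equation}\label{eq:lp}
v\in\pi Z_n\iff p_n(v)\le1,\qquad\text{for all $v\in\pi F_n$.}
\end{equation}

Pass to a subsequence along which $F_n\cap K$ converges. By assumption, the limit
is $F\cap K$ for a face $F$ of $C^*$. This face contains $e=\lim u_n$, and hence
contains $Z$. Linear independence is an open condition, so
$\dim F\le\liminf\dim F_n\le\dim L$. Therefore $\spn F=L$.
Applying~\eqref{eq:interior} to the sets $\pi\conv(\{0\}\cup(F_n\cap K))$ and
rescaling, we see that each point of $\inter F$ lies in $\pi F_n$ for all
large $n$.

Given $a\in L$, choose $\epsilon>0$ with $e\pm\epsilon a\in\inter F$. For large
$n$ we have $p_n(e\pm\epsilon a)\ge0$ and $p_n(e)\le1$, so
$|p_n(a)|\le1/\epsilon$. Passing to a further subsequence, we may thus assume
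that $p_n\to\pair{\cdot}{p}$ on $L$, for some $p\in V$.

Let $v\in\inter F$. If $\pair{v}{p}<1$, then $v\in\pi Z_n$ for large $n$
by~\eqref{eq:lp}, and so $v\in Z$. If $v\in\inter Z$, then $\pair{v}{p}\le1$
by~\eqref{eq:interior} and~\eqref{eq:lp}. Taking closures,
\[
Z=\{v\in F\mid\pair{v}{p}\le1\}.
\]
Since $j(z)=0$, the vector $z$ vanishes on $Z$, and hence on $F$. So $F$ is a face
of $C^*\cap z^\perp=\tau(C,z)^*$, and Lemma~\ref{lem:faces} gives
$T\in\cones(\tau(C,z))$ with $T^*=F$. As $Z$ is bounded, $p$ is positive on
$F\setminus\{0\}$, that is, $p\in T$. By~\eqref{eq:support},
$j=M_T(\cdot/p)=j_{T,p}$.
\end{proof}

\section{Boundary of the Hilbert geometry}

The following criterion lets us dispense with almost-geodesics.

\begin{lemma}\label{lem:criterion}
A horofunction $h$ of a proper metric space is a Busemann point if and only if
some sequence $(x_n)$ converging to $h$ satisfies $d(b,x_n)+h(x_n)\to0$.
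\end{lemma}

\begin{proof}
Let $\gamma$ be an almost-geodesic converging to $h$. Taking $s=t$
in~\eqref{eq:almost} gives $d(\gamma(0),\gamma(t))-t\to0$. Hence
$c(t):=d(b,\gamma(t))-t$ tends to the finite limit $-h(\gamma(0))$, and
$d(\gamma(s),\gamma(t))-(t-s)\to0$ as $t\ge s\to\infty$. Therefore
\[
d(b,\gamma(s))+\phi_{\gamma(t)}(\gamma(s))
=c(s)-c(t)+d(\gamma(s),\gamma(t))-(t-s)\longrightarrow0.
\]
Letting $t\to\infty$ first, we obtain $d(b,\gamma(s))+h(\gamma(s))\to0$.

Conversely, given $(x_n)$, pass to a subsequence such that the numbers
$t_n:=d(b,x_n)$ are positive and strictly increasing, and
$|\phi_{x_n}(x_m)-h(x_m)|<1/m$ whenever $n>m$. Put $\gamma(0):=b$ and
$\gamma(t_n):=x_n$. For $t=t_n$ and $s=t_m$, the expression in~\eqref{eq:almost}
is $\phi_{x_n}(x_m)+d(b,x_m)$. This is zero if $n=m$, and is within $1/m$ of
$h(x_m)+d(b,x_m)$ if $n>m$. So $\gamma$ is an almost-geodesic.
\end{proof}

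For $(z,j)\in\Sigma\times\gauges$, define
\[
h_{z,j}(y):=\log M(z/y)+\log j(y),\qquad y\in C.
\]
This is finite by~\eqref{eq:rev} and~\eqref{eq:funk}, and depends continuously on
$(z,j)$. Directly from the definitions, $\phi_x=h_{\hat x,j_x}$ and
\begin{equation}\label{eq:product}
\exp\big(d(b,x)+h_{z,j}(x)\big)
=\big[M(x/b)M(z/x)\big]\cdot\big[M(b/x)j(x)\big]
\end{equation}
for all $x\in C$. Each of the two brackets is at least $1$, again
by~\eqref{eq:rev} and~\eqref{eq:funk}.

\begin{lemma}\label{lem:split}
Let $(x_n)$ converge to a horofunction $h$. Then $(\hat x_n,j_{x_n})$ has a limit
point in $\Sigma\times\gauges$. Every such limit point $(z,j)$ satisfies
$h=h_{z,j}$, $j(z)=0$, and $z\in\partial C$.
\end{lemma}

\begin{proof}
The existence of a limit point follows from compactness, and the equality
$h=h_{z,j}$ from continuity. Since $j_{x_n}(\hat x_n)=e^{-d(b,x_n)}\to0$, we have
$j(z)=0$. By~\eqref{eq:funk}, $z\notin C$.
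\end{proof}

\begin{lemma}\label{lem:unique}
Let $(z,j)\in\Sigma\times\gauges$, with $j(z)=0$. Then $h_{z,j}$ is unbounded
below, and so is not of the form $\phi_x$. If $h_{z,j}=h_{z',j'}$ for some
$(z',j')\in\Sigma\times\gauges$ with $j'(z')=0$, then $z=z'$, and $j=j'$ on $C$.
\end{lemma}

\begin{proof}
Let $y:=z+\epsilon b$, with $\epsilon>0$. Then $M(z/y)\le1$ and
$j(y)\le j(z)+\epsilon=\epsilon$, so $h_{z,j}(y)\le\log\epsilon$. This proves the
first statement, since $\phi_x\ge-d(b,x)$.

For the second, note that $\epsilon\le j'(y)+j'(-z)=j'(y)$. So
$h_{z',j'}(y)\le\log\epsilon$ forces $M(z'/y)\le1$, that is, $z'\le z+\epsilon b$.
Letting $\epsilon\to0$ gives $z'\le z$, and by symmetry $z\le z'$. Hence $z=z'$,
and then $j=j'$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:busemann}]
Let $h$ be a Busemann point, and take $(x_n)$ as in Lemma~\ref{lem:criterion}.
Rescale so that $M(b/x_n)=1$; then $x_n\ge b$ and $j_{x_n}=M(\cdot/x_n)$.
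By Lemma~\ref{lem:split}, we may assume that $(\hat x_n,j_{x_n})\to(z,j)$, where
$h=h_{z,j}$, $j(z)=0$, and $z\in\partial C$. At $x=x_n$, the left side
of~\eqref{eq:product} tends to $1$, and hence so does each bracket. Thus
$j(x_n)\to1$. Lemma~\ref{lem:limit} now gives $j=j_{T,p}$ with
$T\in\cones(\tau(C,z))$ and $p\in T$, so $h=r_{C,z}+f_{T,p}$.

Conversely, let $z$, $T$, and $p$ be as in the theorem. Rescaling, we may take
$z\in\Sigma$. Put $j:=j_{T,p}$. Since $-z\in\cl T$, we have $j(z)=0$. Take $y_n$
from Lemma~\ref{lem:translate} and $t_n$ from Lemma~\ref{lem:push}, and let
$x_n:=y_n+t_nz$. These lemmas give $\hat x_n\to z$, $M(b/x_n)\to1$, and
$j_{x_n}\to j$. So $\phi_{x_n}\to h_{z,j}=r_{C,z}+f_{T,p}$, which is a
horofunction by Lemma~\ref{lem:unique}. They also show that both brackets
in~\eqref{eq:product} tend to $1$ at $x=x_n$. By Lemma~\ref{lem:criterion},
$h_{z,j}$ is a Busemann point.
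\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $C$ be the cone over $D\times\{1\}$. A change of basepoint only adds
constants to horofunctions, so we may take $b=(0,1)$. Then
$K=(-D^\circ)\times\{1\}$, and we may replace $D^\circ$ by $K$ in the statement.

Suppose that limits of faces of $K$ are faces. Let $(x_n)$ converge to a
horofunction $h$, and rescale so that $M(b/x_n)=1$. Lemmas~\ref{lem:split}
and~\ref{lem:closed} show that $h$ has the form given in
Theorem~\ref{thm:busemann}, so $h$ is a Busemann point.

Now suppose that all horofunctions are Busemann points, and let $(E_k)$ be a
sequence of faces of $K$ converging to $E$. We may assume that $E_k\ne K$ for all
$k$. By Lemma~\ref{lem:faces}, the cone over $E_k$ is $T_k^*$ for some
$z_k\in\Sigma\cap\partial C$ and $T_k\in\cones(\tau(C,z_k))$. Put
$g_k:=j_{T_k,b}$. Then $g_k(z_k)=0$, and $h_{z_k,g_k}$ is a horofunction by
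Theorem~\ref{thm:busemann}. By~\eqref{eq:support},
\[
g_k=\max(0,\sigma_{E_k})\longrightarrow j:=\max(0,\sigma_E).
\]
Let $z$ be a limit point of $(z_k)$. Then $j(z)=0$, and $h_{z,j}$ lies in the
closure of $\{\phi_x\mid x\in C\}$. By Lemma~\ref{lem:unique} it is a
horofunction, and so it is a Busemann point.

Take $(x_n)$ for $h_{z,j}$ as in Lemma~\ref{lem:criterion}, with $M(b/x_n)=1$.
Then $j(x_n)\to1$ by~\eqref{eq:product}, and $M(\cdot/x_n)\to j$ on $C$ by
Lemmas~\ref{lem:split} and~\ref{lem:unique}.

Suppose that $u\in E$ is $\alpha v+(1-\alpha)w$, with $v,w\in K$ and
$0<\alpha<1$. Since $x_n\ge b$, both $\pair{v}{x_n}$ and $\pair{w}{x_n}$ are at
least $1$, whereas $\pair{u}{x_n}\le j(x_n)\to1$. So $\pair{v}{x_n}\to1$. For
$y\in C$, therefore,
\[
\pair{v}{y}\le M(y/x_n)\pair{v}{x_n}\longrightarrow j(y)=\sigma_E(y).
\]
Adding $tb$ to $y$ adds $t$ to both $\pair{v}{y}$ and $\sigma_E(y)$, so
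$\pair{v}{y}\le\sigma_E(y)$ for all $y\in V$. Hence $v\in E$, and likewise
$w\in E$. Thus the convex set $E$ is a face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Let $C$ be the cone over $D\times\{1\}$, and let $(x_n)$ be a sequence in
$D\times\{1\}$ converging to a horofunction. By Lemmas~\ref{lem:split}
and~\ref{lem:unique}, the sequence $(\hat x_n)$ has exactly one limit point $z$
in the compact set $\Sigma$, and $z\in\partial C$. So $\hat x_n\to z$. Dividing
by the last coordinate, which is positive on $\Sigma$, we find that $x_n$
converges to a point of $\partial D\times\{1\}$.
\end{proof}

\section{Examples}

\begin{example}
Let $C=(0,\infty)^{N+1}$ and $z\in\partial C\setminus\{0\}$. The cones in
$\cones(\tau(C,z))$ are the sets $\{y\mid y_i>0\text{ for all }i\in J\}$, where
$J$ is a non-empty subset of $\{i\mid z_i=0\}$. Up to additive constants, the
Busemann points are therefore the functions
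\[
y\mapsto\log\max_i\frac{z_i}{y_i}+\log\max_{i\in J}\frac{y_i}{p_i},
\]
with $p_i>0$ for $i\in J$. In Lemma~\ref{lem:criterion} one can take for $x_n$
the point whose $i$th coordinate is $p_i$ if $i\in J$, and $n+n^2z_i$ otherwise.
\end{example}

\begin{example}
We revisit the three-dimensional example of~\cite[Section~5]{walsh08}. Here $K$ is
identified with the convex hull of the four points $(\pm1,0,\pm1)$ and the circle
of points $a_\theta:=(\cos\theta,\sin\theta,0)$. Put $q_\pm:=(1,0,\pm1)$. For
small $\theta>0$, the linear form with coefficients
$(\cos\theta,\sin\theta,1-\cos\theta)$ exposes the segment $[a_\theta,q_+]$. So
this segment and $\{a_\theta\}$ are faces. But $a_0=(q_++q_-)/2$ is not an extreme
point, and Theorem~\ref{thm:closed} yields a horofunction that is not a Busemann
point.

This example also shows why Lemma~\ref{lem:unique} determines $j$ only on $C$.
Regard the points of $K$ as linear functionals on $V$. By Lemma~\ref{lem:faces}
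and~\eqref{eq:support}, both
\[
\max(0,a_\theta)\qquad\text{and}\qquad\max(0,a_\theta,q_+/2)
\]
are of the form $j_{T,p}$ with $T\in\cones(C)$. Their limits as $\theta\to0$
agree on $C$, where $q_+/2\le a_0$, but differ at any vector on which
$q_\pm=\pm1$. So convergence of such functions on $C$ does not imply their
convergence on $V$. That implication is asserted in Lemma~3.17 of the arXiv
version of~\cite{walsh08}; the proofs above do not rely on it.
\end{example}

\end{document}
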